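\documentclass[12pt]{amsart}
\usepackage{amscd, amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Main}{Theorem}
\theoremstyle{remark}
\newtheorem{EG}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
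\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\wlg}{\omega^{\log}}
\newcommand{\cTX}{\mathcal{T}_{g,k}(X,\beta)}

\begin{document}
\title{Stable toric quasimaps via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciocan-Fontanine and Kim that stable
quasimaps to a smooth projective toric variety form a proper Deligne-Mumford
stack with a perfect obstruction theory. The domain of the limit of a
one-parameter family is read off from the zeros of a general hyperplane
section, and the quasimap extends over it by Hartogs' theorem. The only
moduli space whose properness is used is that of stable pointed curves.
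\end{abstract}
\subjclass[2020]{14D23, 14H10, 14M25, 14N35}
\maketitle

\section{Introduction}
Quasimaps are a standard tool in the Gromov-Witten theory of toric varieties.
For the fixed domain $\PP^1$ they go back to \cite{G} and \cite{MP}.
Following the construction of stable quotients in \cite{MOP},
Ciocan-Fontanine and Kim took as domain a varying pointed nodal curve, and
obtained the following result \cite[\S3--5]{CK}.

\begin{Main}
Let $X$ be a smooth projective toric variety over $\CC$, let $g,k\geq0$, and
let $\beta\in H_2(X,\ZZ)$. The stack $\cTX$ of stable toric quasimaps is a
proper Deligne-Mumford stack of finite type. It is the zero locus of a
section of a vector bundle on a smooth Deligne-Mumford stack, and so has a
perfect obstruction theory. Relative to the stack of prestable curves it has
a canonical perfect obstruction theory, which on the locus of maps to $X$ is
the usual one.
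\end{Main}

The hard part is properness. In \cite{CK} a limit is produced by reducing to
a smooth generic fiber, extending the line bundles in a Quot scheme,
modifying them, contracting unstable components, and then blowing up base
points until a degree bound stops the process. Uniqueness needs a further
semistable reduction. The shortest later argument known to us is that of
Ciocan-Fontanine, Kim, and Maulik \cite[\S4]{CKM}, which is also used in
\cite{CCK}. It takes a limit in the space of stable maps and then trades
rational tails for base points. Thus it rests on the properness of
Kontsevich's space, a theorem of the same kind as the one being proved.

The purpose of this paper is to give a proof which needs neither these
operations on quasimaps nor stable maps. Embed $X$ in a projective space. A
general hyperplane cuts out a finite set $H$ on the domain of a quasimap, and
stability is a condition on the pointed curve and $H$ alone. We show that the
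domain of the {\it limit} also depends only on these. It is the stable
reduction of the curve with a suitable subset of $H$ added to the markings
(Proposition \ref{models}). The link with the map is the observation that a
regular function $s_i/(s_i+s_j)$ cannot be $1$ on one branch of a node and
$0$ on the other (Lemma \ref{key}). The line bundles and sections are
extended only once, on the final curve. Existence and uniqueness come from
the same proposition, and singular generic fibers and the cases $2g-2+k=0$
need no separate treatment.

This argument is in \S\ref{properness}, and it is the new part of the paper.
The construction of the stack in \S\ref{moduli} and of its obstruction theory
in \S\ref{virt} follow known lines. They are included with proofs, so that no
result of \cite{CK} is assumed.

\subsection{Acknowledgments}
Several ideas are borrowed. Fulton and Pandharipande \cite{FP} marked
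hyperplane sections to construct the space of stable maps and prove it
separated. In genus zero this was combined with weighted markings and base
points in \cite{MM}. Proposition \ref{models} belongs to Hassett's theory of
weighted curves \cite{H}, for weights $1$ and $\epsilon$; we prove it
directly. These weighted curves occur as stable quotients in \cite{MOP}.
Lemma \ref{key} is an elementary relative of de Jong's three point lemma
\cite[4.18--4.20]{dJ}, which was applied to stable maps in \cite{AO}.
Quasimaps are studied as linear systems in \cite{HH} and \cite{HM}, and the
latter uses ratios of sections to carry a quasimap to a contracted curve. The
use of Hartogs' theorem, the degree bounds, and the presentation as a zero
locus over a Picard stack come from \cite{CK}; see also \cite[\S5]{CKM} and
\cite{CL}. The resolution \eqref{resolution} is a variant of one in \cite{B},
and the formalism of \S\ref{virt} is that of \cite{BF}, developed for stacks
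of sections in \cite{W}.

\section{Reminder on toric varieties and stable curves}

\subsection{The quotient presentation}\label{toric}
The base field is $\CC$. The facts in this subsection can be found in
\cite{Cox} and \cite[Chapters 4--6, 14]{CLS}. Let $\Sigma$ be the fan of $X$,
with set of rays $\Sigma(1)$ and toric divisors $D_\rho$. Fix a basis of
$\Pic(X)\cong\ZZ^r$, and let $(a_{i\rho})_i$ be the coordinates of
$[D_\rho]$. The torus $\GG=\Hom(\Pic(X),\CC^*)$ acts on $\CC^{\Sigma(1)}$
with weights $[D_\rho]$. It acts freely on the open set
$$U=\bigcup_{\sigma\ \mathrm{maximal}}
\{z_\rho\neq0\text{ for all }\rho\not\subset\sigma\},$$
and $X=U/\GG$. So $X$ is an open substack of $\fX=[\CC^{\Sigma(1)}/\GG]$.

Fix an ample line bundle $\cO(1)$ on $X$; it is automatically very ample. For
each maximal cone $\sigma$, the classes $[D_\rho]$ with
$\rho\not\subset\sigma$ form a basis of $\Pic(X)$ in which $\cO(1)$ has
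positive coordinates. The space
$$V=H^0(X,\cO(1))$$
consists of the polynomials in the $z_\rho$ of weight $\cO(1)$, and their
common zero locus is the complement of $U$.

A map $u:Y\ra\fX$ consists of line bundles $\cP_1,\dots,\cP_r$ on $Y$ and
sections $u_\rho$ of $L_\rho=\bigotimes_i\cP_i^{\ot a_{i\rho}}$. (To give the
$\cP_i$ is the same as to give the $L_\rho$ with compatible trivializations
for the linear relations among the $[D_\rho]$, as is done in \cite{CK}.) The
closed set $u^{-1}(\fX\setminus X)$ is the {\it base locus}. The character
$\cO(1)$ of $\GG$ determines a product $\cL$ of powers of the $\cP_i$, and
each $s\in V$ gives a section $s(u)$ of $\cL$. The base locus is the common
zero set of these sections.

\subsection{Stable curves}\label{curves}
A {\it pointed curve} $(C,p)$ is a connected projective nodal curve of genus
$g$ with a list $p$ of distinct smooth points. Nodes and markings are called
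{\it special} points, and $\wlg=\omega_C(\sum p_i)$. The curve is {\it
semistable} if $\wlg$ has degree $\geq0$ on every component, and {\it stable}
if these degrees are positive. Conditions on components always refer to
geometric fibers.

We use the following results of Deligne, Mumford, and Knudsen on curves with
$m$ markings, where $2g-2+m>0$; see \cite{DM}, \cite{Kn},
\cite[Chapter X]{ACG}.
\begin{itemize}
\item[(S1)] The stack $\overline M_{g,m}$ of stable curves is proper.
\item[(S2)] A family of semistable curves has a canonical morphism to a
family of stable curves, its {\it stabilization}. This commutes with base
change, and contracts exactly the components of fibers on which $\wlg$ has
degree zero.
\item[(S3)] A family of stable curves with an arbitrary further section $q$
determines a family of stable curves with $m+1$ markings. A fiber in which
$q$ is nonspecial is unchanged. In any other fiber, one rational component is
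inserted at $q$; it carries the new marking, together with the old marking
hit by $q$ if there is one.
\end{itemize}

We say that a finite set $Q$ of nonspecial points {\it stabilizes} $(C,p)$ if
$(C,p)$ is semistable and $Q$ meets every component on which $\wlg$ has
degree zero.

\section{The stack of stable toric quasimaps}\label{moduli}

\subsection{Definition and hyperplane sections}

\begin{Def}[\cite{CK}]
A {\rm quasimap} is a $k$-pointed curve $(C,p)$ with a map $u:C\ra\fX$ whose
base locus is a finite set of nonspecial points. It has {\rm class} $\beta$
if $\deg L_\rho=\beta\cdot D_\rho$ for all $\rho$. It is {\rm stable} if
$\wlg\ot\cL^\epsilon$ is ample for all rational $\epsilon>0$.
\end{Def}

The stack $\cT=\cTX$ classifies families of pointed curves with a map to
$\fX$ whose geometric fibers are stable quasimaps of class $\beta$.

Call $s\in V$ {\it admissible} for a quasimap if the zeros of $s(u)$ form a
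finite set of nonspecial points.

\begin{Lemma}\label{criterion}
For a quasimap over any extension field of $\CC$, every $s$ outside a finite
union of proper subspaces of $V$ is admissible. If $s$ is admissible, then
the quasimap is stable if and only if the zero set of $s(u)$ stabilizes
$(C,p)$.
\end{Lemma}

\begin{proof}
Admissibility means that $s(u)$ is nonzero at the special points and the
generic points of $C$. None of these is a base point, so each excludes a
proper subspace. For admissible $s$, the degree of $\cL$ on a component is
the number of zeros of $s(u)$ on it, counted with multiplicity. This gives
the second assertion.
\end{proof}

\begin{Cor}\label{bounds}
Put $d=\int_\beta c_1(\cO(1))$. A quasimap of class $\beta$ is stable if and
only if $(\wlg)^{\ot(d+1)}\ot\cL$ is ample. In that case $\wlg\ot\cL$ is
ample and the automorphism group is finite. Moreover, the number of
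components $E$ of $C$ and the integers $|\deg(\cP_i|_E)|$ are at most a
constant $c=c(g,k,\beta)$.
\end{Cor}

\begin{proof}
We have just seen that $0\leq\deg(\cL|_E)\leq d$, which gives both ampleness
statements. In particular there are at most $2g-2+k+d$ components. Given $E$,
there is a maximal cone $\sigma$ with $u_\rho|_E\neq0$ for all
$\rho\not\subset\sigma$. These $L_\rho$ have degree $\geq0$ on $E$, and $\cL$
is a product of positive powers of them, so their degrees are at most $d$.
They determine the degrees of the $\cP_i$ on $E$.

An automorphism permutes the zeros of an admissible section, and $(C,p)$
becomes stable when these zeros are marked. So only finitely many
automorphisms of $C$ occur. An automorphism over the identity of $C$ is an
element of $\GG$ fixing a point of $U$, hence is trivial.
\end{proof}

\subsection{Construction of $\cTX$}

\begin{Thm}\label{construction}
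$\cT$ is a Deligne-Mumford stack of finite type. It is the zero locus of a
section of a vector bundle on a smooth Deligne-Mumford stack $\cE$.
\end{Thm}

\begin{proof}
Let $\fM$ be the stack of $k$-pointed curves of genus $g$, and $\fP$ the
stack of such curves with $r$ line bundles. These are smooth Artin stacks,
locally of finite type, with separated quasicompact diagonals, and
$\fP\ra\fM$ is smooth (see e.g.\ \cite[\S2.1]{CKM}).

Given a stable quasimap, choose a divisor $B$ consisting of $c+2g+3$
nonspecial points on each component. A line bundle of degree $\geq2g+1$ on
every component is very ample \cite[Theorem 1.1]{CFHR}. So
$\cP_i\cong\cO(B_i-B)$, where $B,B_1,\dots,B_r$ are disjoint sets of
nonspecial points, of bounded size. Hence the points of $\fP$ underlying
stable quasimaps lie in the images of finitely many morphisms
$\overline M_{g,m}\ra\fP$, and so in an open substack $\fP_\beta$ of finite
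type. Shrinking it, we may assume that the $\cP_i$ have the total degrees
prescribed by $\beta$ and that $A=\wlg\ot\cL$ is relatively ample on the
universal curve $\pi:\cC_\fP\ra\fP_\beta$.

Put $\cW=\bigoplus_\rho L_\rho$. Take $e$ so large that $A^e$ is relatively
generated and that $A^e$ and $\cW\ot A^e$ have no $H^1$ on fibers. Dualizing
the surjection $\pi^*\pi_*A^e\ra A^e$ and tensoring with $\cW\ot A^e$ gives
an exact sequence of vector bundles
\begin{equation}\label{resolution}
0\ra\cW\ra\cW^0\ra\cW^1\ra0,\qquad
\cW^0=\cW\ot A^e\ot\pi^*(\pi_*A^e)^\vee .
\end{equation}
Neither $\cW^0$ nor its quotient $\cW^1$ has $H^1$ on fibers. So
$F^i=\pi_*\cW^i$ is a vector bundle whose formation commutes with base
change. By \eqref{resolution}, the stack of sections of $\cW$ is the zero
locus $Z$ of the tautological section of $F^1$ on the total space
$\Tot(F^0)$.

The base locus is proper over $Z$, so it is an open condition that it be
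finite and avoid the special points. Stability is then open by Corollary
\ref{bounds}. Thus $\cT$ is open in $Z$. Delete from $\Tot(F^0)$ the closed
set $Z\setminus\cT$ and the closed set of points with automorphism group of
positive dimension. The remaining stack $\cE$ is smooth and of finite type,
and it is Deligne-Mumford because the characteristic is zero. By Corollary
\ref{bounds}, $Z\cap\cE=\cT$.
\end{proof}

\section{Properness}\label{properness}

\begin{Thm}\label{proper}
$\cT$ is proper over $\CC$.
\end{Thm}

We check the two halves of the valuative criterion \cite[\S7]{LMB}. Let $R$
be a complete discrete valuation ring over $\CC$, with algebraically closed
residue field, uniformizer $t$, and fraction field $K$. Put $\Delta=\Spec R$.
In both halves we may replace $K$ by a finite extension. So, for a curve $C$
over $K$, we may assume that its components are geometrically irreducible and
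that any given finite set $Q$ of closed points consists of $K$-points.

If $\cC\ra\Delta$ is a family of nodal curves with generic fiber $C$, we
write $\cC_0$ for its special fiber, $\overline Q$ for the closure of $Q$,
and $q(0)\in\cC_0$ for the limit of $q\in Q$. Since $\cC_0$ is reduced, the
local ring of $\cC$ at the generic point of a component $E\subset\cC_0$ is a
discrete valuation ring with uniformizer $t$. Its valuation is denoted by
$\ord_E$. For $W\subset\cC$ open and $y\in W\cap\cC_0$ we have:
\begin{itemize}
\item[$(*)$] A regular function $h$ on $W\cap C$ is regular at $y$ if
$\ord_Eh\geq0$ for all components $E$ through $y$.
\end{itemize}
Indeed, write $h=a/t^m$ with $a\in\cO_{\cC,y}$. If $m>0$, then $a$ vanishes
on every component of the reduced curve $\cC_0$ through $y$, so $t$ divides
$a$ and $m$ can be lowered.

\subsection{Models of pointed curves}
Let $(C,p)$ be a pointed curve over $K$ and $Q$ a set of $K$-points which
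stabilizes it. A {\it $Q$-model} is a family $(\cC,p)$ of semistable curves
over $\Delta$, with generic fiber $(C,p)$, in which all $q(0)$ for $q\in Q$
are nonspecial. They are allowed to coincide. The model is {\it minimal} if
the set of these points stabilizes $(\cC_0,p)$. Both notions are preserved by
finite base change.

\begin{Prop}\label{models}
$(a)$ After a finite base change there is a minimal $Q$-model.

$(b)$ If $\cY$ is a $Q$-model and $\cC$ is a minimal one, the identity of $C$
extends to a morphism $\cY\ra\cC$. In particular, the minimal $Q$-model is
unique.
\end{Prop}

\begin{proof}
$(a)$ By (S1) we may assume that, whenever $J\subset Q$ and $(C,p,J)$ is
stable, it extends to a family $\cC_J$ of stable curves. Call such a $J$ {\it
sparse} if each component of the special fiber of $\cC_J$ carries at most one
point of $J$. Sparse sets exist: take one point of $Q$ on each component of
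$C$ that meets $Q$, and note that distinct components of $C$ specialize to
curves with no common component.

Let $J$ be a maximal sparse set. We claim that $(\cC_J,p)$ is a minimal
$Q$-model. On a component of the special fiber, $\wlg(J)$ has degree at least
$1$ and $J$ contributes at most $1$. So $\wlg$ has degree $\geq0$, and the
component meets $J$ if this degree is zero. Suppose now that some $q(0)$ is a
node or one of the $p_i(0)$. Then $q\notin J$, and by (S3) we pass from
$\cC_J$ to $\cC_{J\cup\{q\}}$ by inserting a component which carries $q$ and
no point of $J$. So $J\cup\{q\}$ is sparse, contrary to maximality.

$(b)$ If $Q$ is empty, $\cC$ is stable, and by (S1) it is the stabilization
of $\cY$. Otherwise, for each $q\in Q$, apply (S2) to $(\cY,p,q)$ and
$(\cC,p,q)$; this is possible since semistability forces $2g-2+k\geq0$. The
two stabilizations have the same generic fiber, so by (S1) they are the same
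family $\cS_q$. Let $\cS$ be the product of the $\cS_q$ over $\Delta$. We
obtain morphisms
$$\cY\lra\cS\longleftarrow\cC$$
which agree on $C$. The second is finite, because by minimality every
component of a fiber of $\cC$ survives in some $\cS_q$. Hence over an affine
open set of $\cS$ the scheme $\cC$ is affine, and its functions are integral
over those of $\cS$. Being integral, they have no poles along the components
of $\cY_0$ over this open set. By $(*)$ they are regular on its preimage in
$\cY$. This defines the morphism $\cY\ra\cC$.
\end{proof}

The next lemma recovers a quasimap from the morphism it defines away from a
divisor.

\begin{Lemma}\label{hartogs}
Let $u$ be a quasimap on $(C,p)$ with base locus contained in $Q$, and let
$\cC$ be a $Q$-model. Assume that $u|_{C\setminus Q}$ extends to a morphism
$\cC\setminus\overline Q\ra X$. Then $u$ extends, uniquely up to unique
isomorphism, to a map $\cC\ra\fX$ with base locus contained in $\overline Q$.
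\end{Lemma}

\begin{proof}
Since $X$ is a separated scheme, the morphism on $\cC\setminus\overline Q$ is
unique, and it glues with $u$ in a unique way. The result is a map to $\fX$
defined outside the points $q(0)$. At these points $\cC$ is regular of
dimension two. So the line bundles extend, and sections and isomorphisms of
line bundles extend uniquely by Hartogs' theorem.
\end{proof}

\subsection{Separatedness}
Let $(\cC^1,p,u^1)$ and $(\cC^2,p,u^2)$ be families of stable quasimaps over
$\Delta$ with the same generic fiber $(C,p,u)$. Choose $s\in V$ admissible
for this fiber and for both special fibers, and let $H\subset C$ be the zero
set of $s(u)$. The divisor of $s(u^i)$ has no vertical component, so its
support is $\overline H$. By Lemma \ref{criterion}, both $\cC^i$ are minimal
$H$-models. Proposition \ref{models}$(b)$ identifies them, and then Lemma
\ref{hartogs} identifies $u^1$ with $u^2$. Thus $\cT$ is separated.

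\subsection{Completeness}
Let $(C,p,u)$ be a stable quasimap over $K$. We abbreviate $s(u)$ to $s$. By
Lemma \ref{criterion}, for a general basis $s_0,\dots,s_N$ of $V$ all the
sections $s_i$ and $s_i+s_j$ are admissible. Let $Q$ be the union of their
zero sets. It stabilizes $(C,p)$, so Proposition \ref{models}$(a)$ provides a
$Q$-model $\cY$. We postpone the proof of the following statement to the end
of the subsection.

\begin{Lemma}\label{key}
The map $u|_{C\setminus Q}$ extends to a morphism
$f:\cY\setminus\overline Q\ra X$.
\end{Lemma}

The model $\cY$ serves to select a hyperplane. The morphism $f$ is defined at
the special points and the generic points of $\cY_0$. Choose $s\in V$,
admissible for $u$, such that $f^*s$ vanishes at none of these finitely many
points. Its zero set $H\subset C$ stabilizes $(C,p)$. Let $\cC$ be the
minimal $H$-model. We show that $u$ extends to a family of stable quasimaps
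on $\cC$.

The closure of $H$ in $\cY$ lies in the closed set
$\overline Q\cup\{f^*s=0\}$, which contains no special point of $\cY_0$. So
$\cY$ is an $H$-model, and Proposition \ref{models}$(b)$ gives a morphism
$\cY\ra\cC$. It is proper and dominant, hence surjective. Each component $E$
of $\cC_0$ is therefore the image of a component $E'$ of $\cY_0$, and by the
choice of $s$
$$\ord_E(s_i/s)=\ord_{E'}(s_i/s)\geq0\qquad\text{for all }i.$$
By $(*)$ the functions $s_i/s$ are regular on $\cC\setminus\overline H$. They
define a morphism to $\{s\neq0\}\subset\PP^N$, which factors through $X$
because it does so on the generic fiber.

Lemma \ref{hartogs} now extends $u$ to $\tilde u:\cC\ra\fX$. The section
$s(\tilde u)$ vanishes on $H$, hence on $\overline H$, and nowhere else.
Since $\cC$ is a minimal $H$-model, the special fiber is a quasimap, and it
is stable by Lemma \ref{criterion}. Its class is $\beta$ because degrees are
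constant in families. This proves Theorem \ref{proper}, granted the lemma.

\begin{proof}[Proof of Lemma \ref{key}]
Let $y\in\cY_0\setminus\overline Q$. At most two components of $\cY_0$ pass
through $y$; call them $E$ and $E'$, allowing $E=E'$. The ratios of the $s_l$
are units on $C\setminus Q$. Choose indices $i$ and $j$ with
$$\ord_E(s_l/s_i)\geq0,\qquad\ord_{E'}(s_l/s_j)\geq0\qquad
\text{for all }l.$$
Suppose that $\ord_E(s_j/s_i)$ and $\ord_{E'}(s_i/s_j)$ are both positive.
The function
$$h=\frac{s_i}{s_i+s_j}$$
is regular on $C\setminus Q$, and it restricts to $1$ on $E$ and to $0$ on
$E'$. By $(*)$ it is regular at $y\in E\cap E'$, which is absurd.

So one of the two orders is zero, say $\ord_{E'}(s_i/s_j)$. Then no $s_l/s_i$
has a pole along $E$ or $E'$, and by $(*)$ they are all regular at $y$. They
define a morphism to $\PP^N$ near $y$, which agrees with $u$ on the generic
fiber and therefore factors through $X$.
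\end{proof}

\begin{EG}
Admissibility on the generic fiber alone would not suffice for $s$. Take
$X=\PP^1$, let $C=\PP^1_K$ be marked at $0$ and $\infty$, and let
$u=[x-1:x-t]$. The section $x-t$ is admissible, but it leads to the model
with coordinate $x/t$, on which the limit has a base point at $\infty$. A
general combination of $x-1$ and $x-t$ leads to the model with coordinate $x$
and to the stable limit $[x-1:x]$.
\end{EG}

\section{Virtual smoothness}\label{virt}
Let $\LL$ denote the cotangent complex \cite{Ol}. Following \cite{BF}, a
perfect obstruction theory is a morphism to $\LL$, from a perfect complex of
amplitude $[-1,0]$, whose cone has no cohomology in degrees $\geq-1$. Let $I$
be the ideal of $\cT$ in $\cE$. The equations of $\cT$ give a surjection
$(F^1)^\vee|_\cT\ra I/I^2$, and so an absolute perfect obstruction theory
\begin{equation}\label{absolute}
[(F^1)^\vee\ra\Omega_\cE]|_\cT\lra[I/I^2\ra\Omega_\cE|_\cT].
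\end{equation}
(As usual, it is enough to give the map to $\tau_{\geq-1}\LL$.) It remains to
construct the canonical theory and to compare the two.

\subsection{The Euler sequence and the canonical morphism}
Let $\pi:\cC\ra\cT$ now be the universal curve and $u:\cC\ra\fX$ the
universal map. The pull-back of the tangent complex of $\fX$ is
$[\cO^{\oplus r}\ra\cW]$, in degrees $-1$ and $0$, where the arrow is the
derivative of the action. Since $\GG$ acts freely on $U$, the arrow is
injective as a map of sheaves on each fiber of $\pi$. We get an exact
sequence
$$0\lra\cO_\cC^{\oplus r}\lra\cW\lra\cF\lra0$$
with $\cF$ flat over $\cT$. Hence $(R^\bullet\pi_*\cF)^\vee$ is perfect of
amplitude $[-1,0]$. Away from the base locus, $\cF=u^*T_X$.

For a perfect complex $P$ on $\cC$ and a complex $M$ on $\cT$, the projection
formula gives an adjunction
\begin{equation}\label{adjunction}
\Hom(P^\vee,\pi^*M)=\Hom((R^\bullet\pi_*P)^\vee,M),
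\end{equation}
where duals are derived. Let $\cC_\fM$ be the universal curve over $\fM$. The
differential $u^*\LL_\fX\ra\LL_{\cC/\cC_\fM}=\pi^*\LL_{\cT/\fM}$ is adjoint
to a morphism
$$\Phi:(R^\bullet\pi_*\cF)^\vee\lra\LL_{\cT/\fM}.$$
No choices enter here. On the locus of quasimaps without base points, this is
the definition of the usual obstruction theory for maps to $X$ \cite{B}.

\subsection{The obstruction theory of $\cTX$}

\begin{Thm}\label{obstruction}
$\Phi$ is a perfect obstruction theory relative to $\fM$.
\end{Thm}

\begin{proof}
The sequence $\cC\ra\cC_\fP\ra\cC_\fM$ maps to $\fX\ra B\GG\ra\Spec\CC$.
Taking cotangent complexes and applying \eqref{adjunction}, we obtain a
morphism of distinguished triangles
$$\begin{CD}
(R^\bullet\pi_*\cO^{\oplus r}[1])^\vee @>>> (R^\bullet\pi_*\cF)^\vee
@>>> (R^\bullet\pi_*\cW)^\vee\\
@V{\Phi'}VV @V{\Phi}VV @V{\Phi''}VV\\
\LL_{\fP/\fM}|_\cT @>>> \LL_{\cT/\fM} @>>> \LL_{\cT/\fP}.
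\end{CD}$$
Since $\fP\ra\fM$ is smooth, $\Phi'$ is a map of perfect complexes of
amplitude $[0,1]$. At each point its dual is the standard identification of
the infinitesimal automorphisms and deformations of $r$ line bundles with
$H^0(C,\cO)^{\oplus r}$ and $H^1(C,\cO)^{\oplus r}$. So $\Phi'$ is an
isomorphism, and $\Phi$ and $\Phi''$ have isomorphic cones.

We have $R^\bullet\pi_*\cW=[F^0\ra F^1]$ by \eqref{resolution}, and
$\Omega_{\cE/\fP}=(F^0)^\vee$. The version of \eqref{absolute} relative to
$\fP$ is thus
$$\Psi:[(F^1)^\vee\ra(F^0)^\vee]\lra[I/I^2\ra(F^0)^\vee]
=\tau_{\geq-1}\LL_{\cT/\fP}.$$
It is surjective in degree $-1$ and the identity in degree $0$. So it
suffices to show that the truncation of $\Phi''$ is $\Psi$.

Now $\Phi''$ is adjoint to the differential of the map
$\cC\ra\cC_\fP\times_{B\GG}\fX=\Tot(\cW)$ over $\cC_\fP$. Its target is cut
out transversally in $\Tot(\cW^0)$ by the tautological section of $\cW^1$.
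Its source is cut out in an open part of $\Tot(\pi^*F^0)$ by the tautological
section of $\pi^*F^1$. The evaluation maps $\pi^*F^i\ra\cW^i$ extend the map
to these ambient spaces, compatibly with the equations. Hence the truncated
differential is the composite
$$[(\cW^1)^\vee\ra(\cW^0)^\vee]\lra\pi^*[(F^1)^\vee\ra(F^0)^\vee]
\xrightarrow{\ \pi^*\Psi\ }\pi^*\tau_{\geq-1}\LL_{\cT/\fP},$$
whose first arrow is dual to evaluation. That arrow is the unit of the
adjunction \eqref{adjunction}, so the adjoint of the composite is $\Psi$.
\end{proof}

Theorems \ref{construction}, \ref{proper}, and \ref{obstruction} together
prove the theorem stated in the introduction. The virtual class of
\eqref{absolute} and that of $\Psi$ are both the refined top Chern class of
$F^1$ on $\cE$. Since $\Psi$ is the truncation of the canonical map $\Phi''$,
this class does not depend on the choices made in \S\ref{moduli}. By
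Riemann-Roch its dimension is
$$\dim\fM+\chi(\cF)=(1-g)(\dim X-3)+k+\int_\beta c_1(T_X).$$

\end{document}
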